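\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{An elementary existence proof for optimal Neumann densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur, Martinet and Oudet showed that the supremum of the $k$-th Neumann eigenvalue over densities $\rho:\R^N\to[0,1]$ of given mass is attained by a finite collection of densities. We give a short, self-contained proof, in which the only estimate comes from averaging the translates of one test function. A separate elementary argument shows that maximizers have bounded support, so that a single density is enough. In dimension one, the sharp bound follows from a change of variable.
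\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among domains of $\R^N$ of given volume, the first nontrivial Neumann eigenvalue is largest for a ball, by the theorems of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. The second is largest for two equal balls, as shown by Girouard, Nadirashvili and Polterovich \cite{GNP} for simply connected planar domains and by Bucur and Henrot \cite{BH} in general. For higher eigenvalues the existence of an optimal domain is open (see \cite{BGH}). This paper deals with the relaxed problem studied by Bucur, Martinet and Oudet \cite{BMO}, where domains are replaced by densities.

A \emph{density} is a measurable function $\rho:\R^N\to[0,1]$ with $0<\int\rho<+\infty$. Its eigenvalues are the finite numbers
$$\mu_k(\rho)=\inf_V\max_{u\in V\setminus\{0\}}\frac{\int\rho|\nabla u|^2}{\int\rho u^2},\qquad k\ge0,$$
where $V$ runs over the $(k+1)$-dimensional subspaces of $C_c^\infty(\R^N)$ on which the denominator is positive definite. For $k\ge1$, the problem is
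\begin{equation}\label{pb}
\mu_k^*=\sup\Big\{\Big(\int\rho\Big)^{2/N}\mu_k(\rho):\ \rho\text{ is a density}\Big\}.
\end{equation}

\medskip
\noindent{\it Is the supremum attained?} The main result of \cite{BMO} says that it is, by a collection of densities whose members play the part of connected components.

\begin{theorem}[Optimal collection]\label{t1}
Let $N,k\ge1$. There exist $j\le k$, densities $\rho_1,\dots,\rho_j$ and integers $n_1,\dots,n_j\ge1$ with $n_1+\dots+n_j=k$, such that
$$\sum_{i=1}^j\int\rho_i=1\qquad\text{and}\qquad\mu_{n_1}(\rho_1)=\dots=\mu_{n_j}(\rho_j)=\mu_k^*.$$
\end{theorem}

The proof in \cite{BMO} uses the decomposition into annuli of Grigor'yan, Netrusov and Yau \cite{GNY}. Two concentration estimates are derived from it, one to exclude vanishing and one to handle dichotomy, and the alternative of Lions \cite{Li} is then applied repeatedly. We replace the decomposition and both estimates by one application of Fubini's theorem (Lemma \ref{conc}). It locates almost all of the mass at once, so no case analysis of the remainder is needed. Apart from weak-$*$ compactness, the proof uses only calculus and linear algebra.

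\medskip
\noindent{\it Is one density enough?} In \cite[Theorem 1]{BMO} the relation between the indices is printed as $n_1+\dots+n_j=k+1-j$. This appears to be a slip, since two equal balls give $k=j=2$ and $n_1=n_2=1$. Read literally, it forces $j=1$ (Remark \ref{rem}). The argument of \cite{BMO} does not reach that conclusion, because it cannot merge densities of unbounded support. We prove it as well.

\begin{theorem}[Optimal density]\label{t2}
Let $N,k\ge1$. There exists a density $\rho$ with $\int\rho=1$ and $\mu_k(\rho)=\mu_k^*$. Every maximizer in \eqref{pb} has bounded support.
\end{theorem}

With $j=1$ and $n_1=k$, this gives the statement of \cite[Theorem 1]{BMO} exactly as printed. To our knowledge Theorem \ref{t2} is new. Existence is known for the analogous problem on the sphere \cite{Ma}, where no mass can escape. The recent short existence proof in \cite{Vi} concerns a different problem, with a fixed bounded domain and a weight in the denominator only.

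\medskip
\noindent{\it What happens on the line?} The next result is \cite[Theorem 2]{BMO}. There it is proved by a topological degree argument, Sturm's theorem on zeros and a double approximation. We need none of these.

\begin{theorem}[The case $N=1$]\label{t3}
For $N=1$ and $k\ge1$ one has $\mu_k^*=\pi^2k^2$. For any $m>0$, this value is attained by the characteristic function of any union of disjoint open intervals of total length $m$, whose lengths are integer multiples of $m/k$.
\end{theorem}

Several of the ideas have a history. Averaging over translations is a continuous form of IMS localization, used in a similar way by Lieb \cite{Lb}. Concentration of measure under a lower bound on a higher eigenvalue is studied in \cite{GH}. The extraction of translated weak limits belongs to concentration-compactness \cite{Li}, and the semicontinuity step in Lemma \ref{dec} is the one of \cite{BMO}. Reduction to lower indices goes back to Wolf and Keller \cite{WK}. In Section \ref{s3} we use the known effect of contractions on spectra (see \cite{Mi}) and an iteration of De Giorgi type. Boundedness of optimal sets in the Dirichlet case is due to Bucur \cite{Bu} and to Mazzoleni and Pratelli \cite{MP}. Theorem \ref{t3} is a relative of Krein's bound for strings \cite{Kr}, for which taking the mass as a variable is a classical device. None of these works is needed to follow the proofs.

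Sections \ref{s2}, \ref{s3} and \ref{s4} prove Theorems \ref{t1}, \ref{t2} and \ref{t3} respectively. Section \ref{s2} does not depend on the other two.

\section{Existence result: proof of Theorem \ref{t1}}\label{s2}

We fix the level of the eigenvalue and maximize the mass. For $0\le\rho\in L^1\cap L^\infty$, set
$$q(u)=|\nabla u|^2-u^2,\qquad Q_\rho(u)=\int\rho\,q(u).$$
Let $\ind\rho$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\R^N)$ on which $Q_\rho$ is negative definite. Multiplying $\rho$ by a positive constant does not change $\ind\rho$. By definition,
$$\mu_k(\rho)\ge1\iff\ind\rho\le k.$$
The dilation $\rho\mapsto\rho(\cdot/s)$ multiplies the mass by $s^N$ and the eigenvalues by $s^{-2}$. Therefore
\begin{equation}\label{M}
\mu_k^*=M_k^{2/N},\qquad\text{where }M_k=\sup\Big\{\int\rho:\ \rho\text{ is a density},\ \ind\rho\le k\Big\}.
\end{equation}
The characteristic function of a small ball shows that $M_k>0$ for $k\ge1$.

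\begin{lemma}[Concentration on $k$ balls]\label{conc}
There is a constant $C_N>0$ with the following property. If $\rho$ is a density with $\ind\rho\le k$, where $k\ge0$, then for every $R>0$ there is a union $A$ of $k$ balls of radius $3R$ such that
$$\int_A\rho\ge\Big(1-\frac{C_N}{R^2}\Big)\int\rho.$$
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(B_1)$ with $\int\varphi^2=1$. Put
$$C_N=\int|\nabla\varphi|^2,\qquad\varphi_y(x)=R^{-N/2}\varphi\Big(\frac{x-y}R\Big),\qquad E=\{y:Q_\rho(\varphi_y)<0\}.$$
Points of $E$ at mutual distances at least $2R$ give functions with disjoint supports, so there are at most $k$ such points. Taking a maximal family, we cover $E$ by $k$ balls of radius $2R$. Let $A$ be the union of the concentric balls of radius $3R$. It contains the support of $\varphi_y$ for each $y\in E$. By Fubini's theorem,
$$\Big(1-\frac{C_N}{R^2}\Big)\int\rho=-\int_{\R^N}Q_\rho(\varphi_y)\,dy\le\int_E\int_A\rho\,\varphi_y^2\,dx\,dy\le\int_A\rho.\qedhere$$
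\end{proof}

The case $k=0$ shows that every density has index at least $1$. The choice $R^2=2C_N$ gives $M_k\le2k|B_{3R}|<+\infty$.

\begin{lemma}[No loss of mass]\label{dec}
For $k\ge1$ there exist densities $\sigma_1,\dots,\sigma_j$, with $1\le j\le k$, such that
$$\sum_{i=1}^j\ind\sigma_i\le k\qquad\text{and}\qquad\sum_{i=1}^j\int\sigma_i=M_k.$$
\end{lemma}

\begin{proof}
Let $(\rho_n)$ be a maximizing sequence for $M_k$. A \emph{system} of size $j\ge0$ consists of a subsequence and of points $y_n^1,\dots,y_n^j$ such that
$$|y_n^i-y_n^l|\to+\infty\ \ (i\ne l),\qquad\rho_n(y_n^i+\cdot)\rightharpoonup\sigma_i\not\equiv0\ \text{ weakly-$*$ in }L^\infty.$$
For fixed $L$ the balls $B(y_n^i,L)$ are eventually disjoint. Hence $\sum_i\int\sigma_i\le M_k$, and the $\sigma_i$ are densities.

Let $V_i\subset C_c^\infty$ be finite dimensional spaces on which $Q_{\sigma_i}$ is negative definite. The matrix of $Q_{\rho_n}$ on the translate of $V_i$ by $y_n^i$ converges to the matrix of $Q_{\sigma_i}$ on $V_i$. For large $n$ these translates have disjoint supports, so $Q_{\rho_n}$ is negative definite on their direct sum. Thus $\sum_i\ind\sigma_i\le k$, and in particular $j\le k$.

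We may therefore choose a system of maximal size. Fix $R$ and consider the $k$ balls that Lemma \ref{conc} associates with $\rho_n$. Along a further subsequence, each center either stays at bounded distance from some $y_n^i$, or moves infinitely far from all of them. The mass of a ball of the second kind tends to $0$, since otherwise weak-$*$ compactness would produce a larger system. The balls of the first kind lie in $\bigcup_iB(y_n^i,L)$ for some $L$ independent of $n$. In the limit,
$$\Big(1-\frac{C_N}{R^2}\Big)M_k\le\sum_i\int_{B_L}\sigma_i\le\sum_i\int\sigma_i.$$
It remains to let $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take the densities of Lemma \ref{dec}, and integers $n_i\ge\ind\sigma_i\ge1$ with sum $k$. Then $s_i:=\mu_{n_i}(\sigma_i)^{1/2}\ge1$. So $s_i^{-N}\sigma_i(\cdot/s_i)$ is a density with the same mass as $\sigma_i$, and its $n_i$-th eigenvalue is $1$. A common dilation by $M_k^{-1/N}$ makes the total mass equal to $1$ and these eigenvalues equal to $M_k^{2/N}=\mu_k^*$.
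\end{proof}

\section{Bounded support: proof of Theorem \ref{t2}}\label{s3}

Let $\rho$ be a density attaining $M_k$, and denote the mass of its tail by
$$\vps(t)=\int_{|x|\ge t}\rho.$$
We compare $\rho$ with a density that has more mass in the tail. A contraction towards the origin prevents the index from increasing. To make room for this contraction under the constraint $\rho\le1$, we first spread a small part of the mass over a short distance. This lowers the density where the tail is light.

Below, $p$ is a parameter larger than a constant depending only on $N$, and
$$r=p^{-4},\qquad\kappa=16p^2r=16p^{-2}.$$
In particular we assume $r\le\frac1{12}$, $e^{pr}\le2$ and $\kappa(N+p)\le\frac14$.

\begin{lemma}[Weighted control of the tail]\label{tail}
Let $t\ge1$ satisfy $\vps(t)\le r^{N+1}$. Let $a$ be a smooth bounded radial function, nondecreasing in $|x|$, with $a=1$ on $B_t$ and $|x||\nabla a|\le pa$. Then
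$$r\int a\rho\le5M_k.$$
\end{lemma}

\begin{proof}
Since $t\ge1$, we have $|\nabla a|\le pa$ everywhere. Hence $a(x+y)\le2a(x)$ for $|y|\le r$. Fix $\tau>0$ with $\tau\sup a\le r/48$.

\smallskip
\noindent{\bf Step 1. The competitor.} Let $\E$ denote the average over $y=s\omega$, where $s$ is uniform in $[0,r]$ and $\omega$ is an independent uniform unit vector. Put $u_y=u(\cdot+y)$ and $Ku=\E u_y$. The operator $K$ is symmetric and preserves integrals. Define
$$\hat\rho=\big(1-(1-r)\tau a\big)\rho+\tau K(a\rho)\ \ge\ \frac\rho2,\qquad T(x)=\big(1-\kappa\tau a(x)\big)x.$$
The matrix $DT$ is symmetric. Its eigenvalues are $1-\kappa\tau a$, repeated $N-1$ times, and $1-\kappa\tau(a+|x||\nabla a|)$. All are at least $\frac34$, so the radial map $T$ is a diffeomorphism of $\R^N$. Moreover
\begin{equation}\label{T}
\|DT\|\le1-\kappa\tau a,\qquad\det DT\ge1-\kappa(N+p)\tau a\ge1-\frac{\tau a}4.
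\end{equation}
The competitor $\tilde\rho$ is the image of $\hat\rho$ under $T$, that is, $\tilde\rho\circ T=\hat\rho/\det DT$. Its mass is
\begin{equation}\label{mass}
\int\tilde\rho=\int\hat\rho=M_k+r\tau\int a\rho.
\end{equation}

\smallskip
\noindent{\bf Step 2. We have $\tilde\rho\le1+5\tau$.} From $\rho\le1$ we get
$$\hat\rho\le1-(1-r)\tau a+2\tau a\,K\rho.$$
If $|x|<t+r$, then $a(x)\le2$, and \eqref{T} gives $\tilde\rho(Tx)\le(1+4\tau)/(1-\tau/2)\le1+5\tau$.

Now let $|x|\ge t+r$. The event $|y|\le r/8$ has probability $\frac18$. Outside this event, the law of $y$ is at most $c_Nr^{-N}$ times Lebesgue measure, with $c_N=8^{N-1}/|\mathbb S^{N-1}|$. So for $p$ large,
$$K\rho(x)\le\frac18+c_Nr^{-N}\vps(t)\le\frac18+c_Nr\le\frac14.$$
It follows that $\hat\rho(x)\le1-\tau a(x)/4$, and \eqref{T} gives $\tilde\rho(Tx)\le1$.

\smallskip
\noindent{\bf Step 3. We have $\ind\tilde\rho\le k$.} Given $w\in C_c^\infty$, set
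$$u=w\circ T,\qquad h=Ku-(1-r)u,\qquad v=u+\tau ah.$$
The function $v\in C_c^\infty$ depends linearly on $w$, so it suffices to prove $Q_\rho(v)\le Q_{\tilde\rho}(w)$. We use the pointwise quantities
$$G=|\nabla u|,\quad D=\big(\E|\nabla u_y-\nabla u|^2\big)^{1/2},\quad W=\big(\E(u_y-u)^2\big)^{1/2},\quad S=G+D+|u|.$$
The Cauchy--Schwarz inequality on the segment from $x$ to $x+r\omega$ gives $W^2\le r^2\E|\nabla u_y|^2\le r^2(G+D)^2$. Consequently
\begin{equation}\label{est}
W\le rS,\qquad|h|\le W+r|u|\le rS,\qquad|\nabla h|\le D+rG\le S,\qquad|\nabla(ah)|\le2aS.
\end{equation}
Write $q(\cdot,\cdot)$ for the bilinear form of $q$. Expanding the squares, we find
\begin{align*}
Kq(u)-(1-r)q(u)-2q(u,h)&=\E q(u_y-u)-rq(u)=D^2-W^2+ru^2-rG^2,\\
q(u,ah)&=a\,q(u,h)+h\nabla a\cdot\nabla u.
\end{align*}
By the symmetry of $K$, it follows that $Q_{\hat\rho}(u)-Q_\rho(v)=\int\tau a\rho J$, where
$$J=D^2+ru^2-rG^2-W^2-\frac{2h}a\nabla a\cdot\nabla u-\frac\tau a\,q(ah).$$
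The first three terms add up to at least $\frac r3S^2-2rG^2$. By \eqref{est}, the three terms subtracted from them are at most
$$r^2S^2,\qquad2rpSG\le\frac r6S^2+6p^2rG^2,\qquad4\tau aS^2,$$
respectively. Thus
$$J\ge\Big(\frac r6-r^2-4\tau a\Big)S^2-(2+6p^2)rG^2\ge-\frac\kappa2G^2.$$
Finally, $\rho\le2\hat\rho$, and \eqref{T} implies $(1+\kappa\tau a)|\nabla u|^2\le|\nabla w|^2\circ T$. Hence
$$Q_\rho(v)\le\int\hat\rho\,\big((1+\kappa\tau a)|\nabla u|^2-u^2\big)\le\int\hat\rho\,\big(q(w)\circ T\big)=Q_{\tilde\rho}(w).$$

By Steps 2 and 3, $\tilde\rho/(1+5\tau)$ is a density of index at most $k$. Therefore $\int\tilde\rho\le(1+5\tau)M_k$, and \eqref{mass} gives the lemma.
\end{proof}

\begin{lemma}[Bounded support]\label{bdd}
A density attaining $M_k$ vanishes a.e.\ outside some ball.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ with $0\le\chi'\le1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,+\infty)$. The weight
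$$a(x)=\exp\Big(\sqrt p\,\chi\big(\sqrt p\,\log(|x|/t)\big)\Big)$$
is admissible in Lemma \ref{tail}, and it equals $e^{\sqrt p}$ for $|x|\ge te^{2/\sqrt p}$. So there is $p_0=p_0(N,k)$ such that, for all $p\ge p_0$ and $t\ge1$,
$$\vps(t)\le p^{-4(N+1)}\quad\Longrightarrow\quad\vps\big(te^{2/\sqrt p}\big)\le5M_k\,p^4e^{-\sqrt p}\le(4p)^{-4(N+1)}.$$
Choose $t_0\ge1$ with $\vps(t_0)\le p_0^{-4(N+1)}$, and iterate with $p=p_0,4p_0,4^2p_0,\dots$ The successive radii stay below $t_0e^{4/\sqrt{p_0}}$, while the tails tend to $0$. Hence $\vps(t_0e^{4/\sqrt{p_0}})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{M}, the maximizers in \eqref{pb} are exactly the dilates of the densities attaining $M_k$. In view of Lemma \ref{bdd}, we only have to show that $M_k$ is attained.

On any finite dimensional space, $Q_\sigma$ is nonnegative on a subspace of codimension at most $\ind\sigma$. Intersecting two such subspaces gives
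\begin{equation}\label{sub}
\ind(\sigma+\sigma')\le\ind\sigma+\ind\sigma'.
\end{equation}

We argue by induction on $k$, using the densities $\sigma_1,\dots,\sigma_j$ of Lemma \ref{dec}. If $j=1$, which is always the case for $k=1$, then $\sigma_1$ attains $M_k$. If $j\ge2$, then $n_i:=\ind\sigma_i<k$ for all $i$. By the induction hypothesis and Lemma \ref{bdd}, each $M_{n_i}$ is attained by a density of bounded support. Translate these densities so that their supports are disjoint. Their sum is a density of index at most $k$, by \eqref{sub}, and its mass is $\sum_iM_{n_i}\ge\sum_i\int\sigma_i=M_k$.
\end{proof}

\begin{remark}[Collections and their indices]\label{rem}
The last construction gives $M_l+M_n\le M_{l+n}$. In particular $M_k$ is strictly increasing in $k$, and no collection does better than a single density.

Suppose that $\sum_i\int\rho_i=1$ and $\mu_{n_i}(\rho_i)=\mu_k^*$ for $i=1,\dots,j$. After a dilation we get $M_k\le\sum_iM_{n_i}\le M_{n_1+\dots+n_j}$, so $n_1+\dots+n_j\ge k$. The relation $n_1+\dots+n_j=k+1-j$ is therefore possible only for $j=1$.
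\end{remark}

\section{The one dimensional case: proof of Theorem \ref{t3}}\label{s4}

By \eqref{M}, we must show that $M_k=\pi k$. Let $\rho$ be a density on $\R$ of mass $m>\pi k$, and set $F(x)=\int_{-\infty}^x\rho$. Let $f\ne0$ belong to the span of the functions $\cos(l\pi s/m)$, $0\le l\le k$. Since $F'=\rho\le1$ a.e., the change of variable $s=F(x)$ gives
$$Q_\rho(f\circ F)=\int_\R\big(\rho^2f'(F)^2-f(F)^2\big)\rho\,dx\le\int_0^m(f'^2-f^2)\,ds\le\Big(\frac{\pi^2k^2}{m^2}-1\Big)\int_0^mf^2\,ds<0.$$
So $Q_\rho$ is negative definite on a $(k+1)$-dimensional space of bounded Lipschitz functions. Cut off and mollify a basis of this space. As $\rho\in L^1$, the matrix of $Q_\rho$ converges by dominated convergence, so $\ind\rho\ge k+1$. This proves $M_k\le\pi k$.

Conversely, an interval of length $n\pi$ has Neumann eigenvalues $(l/n)^2$, $l\ge0$, so its characteristic function has index $n$. By \eqref{sub}, a disjoint union of intervals of lengths $n_1\pi,\dots,n_j\pi$, with $n_1+\dots+n_j=k$, has index at most $k$. Its mass is $\pi k$, so it attains $M_k$. The sets in Theorem \ref{t3} are the dilates of these unions. \qed

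\end{document}
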